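\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\diam}{diam}

\title[The medial axis of an arbitrary closed set]{The tangent cone, the structure and the dimension of the medial axis of an arbitrary closed set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the medial axis $M_X$ of any closed set $X\subset\R^n$ is equal to a countable union of delta-convex submanifolds. Each $a\in M_X$ lies on one whose codimension is the affine dimension of the set $m(a)$ of closest points. The theorem extends to complete Finsler manifolds and answers a question of Miura and Tanaka. As a consequence, Białożyt's formula for the dimension of the medial axis holds without definability, for both the Hausdorff and the topological dimension. We also show that every direction of the medial axis of $m(a)$ is tangent to a delta-convex arc in $M_X$. The proofs rest on a delta-convex selection of almost critical points of a convex function depending on parameters.
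\end{abstract}

\maketitle

\section{Introduction}

The medial axis of a closed set collects the points that have more than one closest point in that set. Blum \cite{Blum} proposed it as a descriptor of shape. It also appears as the ambiguous locus in approximation theory, as the essential part of the cut locus in geometry, and as the singular set of a solution of the eikonal equation. Upper bounds for its size go back to Erd\H{o}s \cite{Erdos}, and Zaj\'{\i}\v{c}ek \cite{Zajicek79} showed that it can be covered by countably many delta-convex hypersurfaces, with a corresponding statement in each codimension (see \cite{Liang,DLZ} for recent work on such bounds). It is harder to say what a medial axis must \emph{contain}.

For sets definable in an o-minimal structure, Białożyt \cite{Bialozyt}, continuing the work of Denkowski \cite{Denkowski}, gave two answers. The tangent cone of the medial axis $M_X$ at $a$ contains the medial axis of the set $m(a)$ of closest points, translated to the origin \cite[Theorem 2.4]{Bialozyt}. Moreover, by \cite[Theorem 3.6]{Bialozyt},
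\begin{equation}\label{formula}
\dim_a M_X+\min\{k\mid a\in\overline{M^k}\}=n-1,
\end{equation}
where $M^k=\{b\in M_X\mid \dim m(b)=k\}$. The proof uses cell decomposition, which has no counterpart for a general closed set, whose medial axis may even be dense \cite{Zamfirescu}.

For general closed sets, lower bounds have come from the propagation of singularities of semiconcave functions \cite{ACS,AC,CY}. Albano and Cannarsa \cite{AC} found Lipschitz images of cones inside the singular set; these need not be embedded. The strongest structure theorem known to us is due to Miura and Tanaka \cite[Theorem 1.2]{MT}: in a complete Finsler manifold, the medial axis is a countable union of delta-convex hypersurfaces and of a remainder of codimension at least two. They described the remainder in dimension two. In dimension $n\geq3$ they asked whether the whole medial axis is a countable union of delta-convex submanifolds, noting that the question is open even in $\R^n$ and even for Lipschitz submanifolds \cite[Problem 1.5]{MT}.

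The main result of this paper, Theorem \ref{structure}, gives an affirmative answer, with the best possible dimension for the submanifold through each point. From it we derive \eqref{formula} for every closed set (Theorem \ref{dimension}). Both results hold in Finsler manifolds (Theorem \ref{finsler}). We also identify the part of the tangent cone of $M_X$ that is determined by $m(a)$, and we realise each of its directions by a delta-convex arc (Theorem \ref{cone}). This extends to all dimensions a planar theorem of Zaj\'{\i}\v{c}ek \cite{Zajicek10}, who left the case $n>2$ open.

Some weaker statements were already within reach. The bare inclusion of cones follows from \cite{AC}. That the Hausdorff dimension of $M_X$ is an integer can be obtained by combining \cite{AC} with \cite{Zajicek79}; compare \cite{MT} and, for smooth cut loci, \cite{IT}. What was missing is the construction of submanifolds. The implicit function theorem used in \cite{MT} needs the closest points to fall into separate groups, and it gives nothing when $m(a)$ is, say, a circle. We replace it by the selection theorem of Section \ref{sec:selection}.

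A map between open subsets of Euclidean spaces is \emph{delta-convex}, or \emph{DC}, if each of its components is locally a difference of two convex functions. Such maps are locally Lipschitz, and compositions of DC maps are DC \cite{Hartman}. A \emph{DC submanifold} of dimension $n-k$ in $\R^n$ is a set that coincides, near each of its points, with the graph $\{t+g(t)\}$ of a DC map $g$ from an open subset of $L^\perp$ to $L$, where $L$ is a linear subspace of dimension $k$. Points are submanifolds of dimension zero. A \emph{DC arc} starting at $a$ and tangent to $v\neq0$ is a curve $[0,\eta]\ni\tau\mapsto a+\tau v+\psi(\tau)$, where $\eta>0$, $\psi\colon\R\to v^\perp$ is DC, $\psi(0)=0$ and $\psi(\tau)=o(\tau)$ as $\tau\to0^+$.

We write $\pi_L$ for the orthogonal projection onto $L$, $\ext C$ for the set of extreme points of a convex set $C$, and $\mathbb{B}(a,r)$ for a closed ball. The tangent cone $C_aA$ consists of all limits of $(x_\nu-a)/\tau_\nu$ with $x_\nu\in A$ and $\tau_\nu\to0^+$. The symbol $\dim$ may be read throughout either as the Hausdorff or as the topological dimension, and $\dim_aA$ is the infimum of $\dim(A\cap U)$ over the neighbourhoods $U$ of $a$.

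Finally, $X$ is always a nonempty closed subset of $\R^n$, subject to no other assumption. We put $d(a)=\inf_{y\in X}\|a-y\|$ and
\begin{gather*}
m(a)=m_X(a):=\{y\in X\mid \|a-y\|=d(a)\},\\
M_X:=\{a\in\R^n\mid \#m(a)>1\}.
\end{gather*}

\section{A selection of almost critical points}\label{sec:selection}

We recall a few facts about a convex function $f\colon\R^n\to\R$, all of which are in \cite[\S\S23--25]{Rockafellar}. The subdifferential $\partial f(x)$ is nonempty, compact and convex. The multifunction $\partial f$ is locally bounded, has a closed graph and is monotone: $\langle p-p',x-x'\rangle\geq0$ for $p\in\partial f(x)$ and $p'\in\partial f(x')$. The restriction of $f$ to an affine subspace $x+L$ has the subdifferential $\pi_L(\partial f(x))$ at $x$.

The following two statements will be proved together.

\begin{thm}\label{selection}
Let $f\colon\R^k\times\R^l\to\R$ be convex and let $\varepsilon>0$. Assume that $x\mapsto f(x,t)-\varepsilon\|x\|$ is bounded below for every $t$. Then there is a DC map $g\colon\R^l\to\R^k$ such that, for every $t$, the function $f(\cdot,t)$ has a subgradient of norm at most $\varepsilon$ at $g(t)$.
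\end{thm}

\begin{thm}\label{ekeland}
Let $f\colon\R^k\times\R^l\to\R$ be convex and let $\rho>0$. Assume that $f(\cdot,t)$ is bounded below for every $t$. Then there is a DC map $E\colon\R^k\times\R^l\to\R^k$ such that $y=E(x,t)$ satisfies
$$f(y,t)+\rho\|y-x\|\leq f(x,t),$$
and $f(\cdot,t)$ has a subgradient of norm at most $2\rho$ at $y$.
\end{thm}

Theorem \ref{ekeland} is a form of Ekeland's principle \cite{Ekeland} with DC dependence on the data; for continuous dependence see \cite{Georgiev}. The proof starts from a functional Steiner point, of the kind used by Sellke \cite{Sellke}, and the DC regularity of this point comes from partial conjugates, as in \cite{Zajicek79}. The Steiner point need not be almost critical, because the set of almost critical points is not convex. We correct it along the $k$ coordinate hyperplanes in turn. For each $t$ one of the corrections succeeds, and the later ones then do nothing.

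\begin{proof}[Proof of Theorems \ref{selection} and \ref{ekeland}]
We use induction on $k$, for all $l$ at once. Both statements are trivial for $k=0$.

\smallskip
\emph{Theorem \ref{selection} for $k$ implies Theorem \ref{ekeland} for $k$.} Apply the former, with $\varepsilon=\rho/2$ and parameter $(x,t)$, to the convex function
$$F(y,x,t)=f(y,t)+\tfrac32\rho\|y-x\|.$$
We get a DC map $y=E(x,t)$ such that $F(\cdot,x,t)$ has a subgradient of norm at most $\rho/2$ at $y$. By the sum rule, $f(\cdot,t)$ has one of norm at most $2\rho$ there. Furthermore,
$$f(x,t)=F(x,x,t)\geq F(y,x,t)-\tfrac12\rho\|y-x\|=f(y,t)+\rho\|y-x\|.$$

\smallskip
\emph{Theorem \ref{ekeland} for $k-1$ implies Theorem \ref{selection} for $k$.} Put
$$r=\frac{\varepsilon}{2k(13k)^k},\qquad \rho_j=2kr(13k)^{j-1}\quad(1\leq j\leq k+1),$$
so that $\rho_{k+1}=\varepsilon$. The cube $Q=[-r,r]^k$ lies in the interior of $\mathbb{B}(0,\varepsilon)$. Denote by $\lambda$ the Lebesgue measure on $Q$, normalised to total mass one.

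\emph{Step 1: the construction.} The partial conjugate
$$f^*(p,t)=\sup_x\,\bigl(\langle p,x\rangle-f(x,t)\bigr)$$
is finite for $\|p\|\leq\varepsilon$. It is convex in $p$. It is concave in $t$, because a partial infimum of a convex function is convex. For each $t$ the function $f^*(\cdot,t)$ is Lipschitz on $Q$, so $\xi(p)=\nabla_pf^*(p,t)$ exists almost everywhere and is bounded on $Q$. By duality, $p$ is a subgradient of $f(\cdot,t)$ at $\xi(p)$. Define
$$s(t)=\int_Q\xi\,d\lambda .$$
Up to the factor $(2r)^{-k}$, the $i$-th coordinate of $s(t)$ is the difference of the integrals of $f^*(\cdot,t)$ over the faces $\{p_i=r\}$ and $\{p_i=-r\}$ of $Q$. Both integrals are finite concave functions of $t$. Hence $s$ is DC.

Set $x^0=s(t)$. For $j=1,\dots,k$, obtain $x^j$ from $x^{j-1}$ by applying the map of Theorem \ref{ekeland}, with the constant $\rho_j$, to the $k-1$ variables other than the $j$-th. The $j$-th variable is left unchanged and is counted among the parameters. Each $x^j$ is a composition of DC maps, and so it is a DC function of $t$. We claim that $g(t)=x^k$ has the required property.

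From now on $t$ is fixed and is dropped from the notation. By construction,
\begin{equation}\label{descent}
f(x^j)+\rho_j\|x^j-x^{j-1}\|\leq f(x^{j-1}),
\end{equation}
and there is $p^j\in\partial f(x^j)$ whose projection onto $e_j^\perp$ has norm at most $2\rho_j$.

\emph{Step 2: $s$ is the midpoint of a segment on which $f$ is nearly minimal.} The function $f$ attains its minimum $\mu$ at some point $z$, and the subgradient inequality gives
$$0\leq f(\xi(p))-\mu\leq\langle p,\xi(p)-z\rangle .$$
Define vectors $V^1,\dots,V^k\in\R^k$ and a number $\ell$ by
$$V^h=\int_Q\frac{p_h}{r}\,\xi(p)\,d\lambda(p),\qquad \ell=\max_{i,h}|V^h_i| .$$
Since $p$ has mean zero,
$$\int_Q\bigl(f(\xi)-\mu\bigr)\,d\lambda\leq r\sum_hV^h_h\leq kr\ell .$$
The functions $1\pm p_h/r$ are probability densities for $\lambda$ with values in $[0,2]$, and the corresponding means of $\xi$ are $s\pm V^h$. Jensen's inequality yields
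\begin{equation}\label{jensen}
f(s)\leq\mu+kr\ell,\qquad f(s\pm V^h)\leq\mu+2kr\ell .
\end{equation}
Adding up the inequalities \eqref{descent} and using $\rho_j\geq2kr$, we obtain
\begin{equation}\label{near}
\|x^j-s\|\leq\ell/2\qquad(0\leq j\leq k).
\end{equation}

\emph{Step 3: one correction succeeds.} If $\ell=0$, then $x^k=s$ minimises $f$, and we are done. Otherwise choose $i,h$ with $|V^h_i|=\ell$ and write $p=p^i$. By \eqref{near}, the two vectors $s\pm V^h-x^i$ have norm at most $2k\ell$, and their $i$-th coordinates have opposite signs and absolute value at least $\ell/2$. Let $w$ be one of them with $p_iw_i\geq0$. By \eqref{jensen},
$$2kr\ell\geq f(x^i+w)-f(x^i)\geq\langle p,w\rangle\geq|p_i|\frac{\ell}{2}-2\rho_i\cdot2k\ell .$$
Thus $|p_i|\leq4kr+8k\rho_i\leq(2+8k)\rho_i$, and
$$\|p\|\leq(4+8k)\rho_i<\rho_{i+1}\leq\varepsilon .$$

It remains to see that $x^k=x^i$. Suppose that $j>i$ and $x^{j-1}=x^i$. Then
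$$f(x^j)\geq f(x^{j-1})-\|p\|\,\|x^j-x^{j-1}\|,$$
and $\|p\|<\rho_j$, so \eqref{descent} forces $x^j=x^{j-1}$. Hence $x^k=x^i$, and $p$ is the subgradient sought.
\end{proof}

The indices $i$ and $h$ may vary with $t$ in any manner, since they play no part in the definition of $g$.

\section{The tangent cone of the medial axis}

For a convex function $f\colon\R^n\to\R$ let $D^*f(x)$ be the set of limits of gradients $\nabla f(x_\nu)$ with $x_\nu\to x$. The graph of $D^*f$ is closed, and $\partial f(x)=\conv D^*f(x)$ by \cite[Theorem 25.6]{Rockafellar}. In particular, $\ext\partial f(x)\subset D^*f(x)$. We put $\kappa(x)=\dim\partial f(x)$ and
$$\Sigma(f)=\{x\mid \kappa(x)\geq1\},\qquad \Sigma^*(f)=\{x\mid D^*f(x)\neq\partial f(x)\},$$
so that $\Sigma^*(f)\subset\Sigma(f)$. The two sets agree wherever
\begin{equation}\label{E}
D^*f(x)=\ext\partial f(x).\tag{E}
\end{equation}

For $v\in\R^n$ let $F_v(a)$ be the \emph{exposed face} of $\partial f(a)$ on which $\langle\cdot,v\rangle$ is maximal; thus $F_0(a)=\partial f(a)$. This maximum is the directional derivative of $f$ at $a$ along $v$. We shall use the following implication, valid for $\tau_\nu\to0^+$:
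\begin{equation}\label{face}
\frac{x_\nu-a}{\tau_\nu}\to v,\quad \partial f(x_\nu)\ni p_\nu\to p\quad\Longrightarrow\quad p\in F_v(a).
\end{equation}
Indeed, $p\in\partial f(a)$, and monotonicity gives $\langle p-p',v\rangle\geq0$ for every $p'\in\partial f(a)$.

The medial axis enters through Asplund's convex function \cite{Asplund}
$$f_X(x)=\sup_{y\in X}\bigl(\langle x,y\rangle-\tfrac12\|y\|^2\bigr)=\tfrac12\bigl(\|x\|^2-d(x)^2\bigr).$$
The next lemma is standard.

\begin{lem}\label{asplund}
We have $D^*f_X(x)=m(x)$ and $\partial f_X(x)=\conv m(x)$. The function $f_X$ satisfies \eqref{E} everywhere, $M_X=\Sigma(f_X)=\Sigma^*(f_X)$, and $F_v(a)=\conv m_{m(a)}(a+v)$.
\end{lem}

\begin{proof}
The supremum is attained exactly on $m(x)$, so $m(x)\subset\partial f_X(x)$. Hence $m(x)=\{\nabla f_X(x)\}$ at points of differentiability. The graph of $m$ is closed, so $D^*f_X(x)\subset m(x)$ everywhere, and therefore $\partial f_X(x)=\conv m(x)$. The points of $m(x)$ lie on a sphere, so they are extreme in $\conv m(x)$ and belong to $D^*f_X(x)$. For the last assertion, note that
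$$\|y-a-v\|^2=d(a)^2-2\langle y-a,v\rangle+\|v\|^2\qquad\text{for }y\in m(a).\qedhere$$
\end{proof}

Like Albano and Cannarsa \cite{AC}, we detect singular points by following a subgradient that is not a limit of gradients. Theorem \ref{ekeland} allows us to do so along a graph.

\begin{prop}\label{sector}
Let $f\colon\R^n\to\R$ be convex and suppose that $F_v(a)\not\subset D^*f(a)$. Let $L$ be the linear subspace parallel to the affine hull of $F_v(a)$, so that $v\in L^\perp$. Then there are $\eta,\rho>0$ and a DC map $g\colon L^\perp\to L$, with $g(0)=0$ and $g(\tau v)=o(\tau)$ as $\tau\to0^+$, having the following property. For every $t$ in
$$K_\eta=\{\tau w\mid 0\leq\tau\leq\eta,\ w\in L^\perp,\ \|w-v\|\leq\eta\},$$
the function $f$ has at $x=a+t+g(t)$ a subgradient at distance at least $\rho$ from $D^*f(x)$. In particular, $x\in\Sigma^*(f)$.
\end{prop}

\begin{proof}
After a translation and the subtraction of an affine function, we may assume that $a=0$, $f(0)=0$ and $0\in F_v(0)\setminus D^*f(0)$. Then $f\geq0$, $F_v(0)\subset L$, and the directional derivative of $f$ at $0$ along $v$ vanishes. Let $4\rho$ be the distance from $0$ to $D^*f(0)$.

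Apply Theorem \ref{ekeland} to $f$ on $L\times L^\perp$, and put $g(t)=E(0,t)$. Then $\rho\|g(t)\|\leq f(t)$, and there is $p(t)\in\partial f(t+g(t))$ with $\|\pi_Lp(t)\|\leq2\rho$. Hence $g(0)=0$, and $g(\tau w)/\tau\to0$ as $\tau\to0^+$ and $w\to v$.

The assertion holds for $t=0$. If it fails for every $\eta$, there are $t_\nu=\tau_\nu w_\nu$ with $\tau_\nu\to0^+$ and $w_\nu\to v$ such that, for $x_\nu=t_\nu+g(t_\nu)$, some $p'_\nu\in D^*f(x_\nu)$ satisfies $\|p'_\nu-p(t_\nu)\|<\rho$. Passing to a subsequence, we may assume that $p(t_\nu)\to p$ and $p'_\nu\to p'\in D^*f(0)$. Since $x_\nu/\tau_\nu\to v$, \eqref{face} gives $p\in F_v(0)\subset L$. Thus $\|p\|\leq2\rho$ and $\|p'\|\leq3\rho$, contrary to the choice of $\rho$.
\end{proof}

For $\delta>0$ write $M_X(\delta)=\{x\mid\diam m(x)\geq\delta\}$. These sets exhaust $M_X$.

\begin{thm}\label{cone}
For every closed $X\subset\R^n$ and every $a\in M_X$,
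$$M_{m(a)}-a=\bigcup_{\delta>0}C_aM_X(\delta)\subset C_aM_X .$$
Moreover, if $a+v\in M_{m(a)}$ and $v\neq0$, then $M_X$ contains a DC arc starting at $a$ and tangent to $v$. This arc lies in a DC graph contained in $M_X$, defined over a truncated cone of dimension $n-\dim\conv m_{m(a)}(a+v)$.
\end{thm}

\begin{proof}
Let $a+v\in M_{m(a)}$. By Lemma \ref{asplund}, the face $F_v(a)$ contains a point that is not extreme, so Proposition \ref{sector} applies to $f_X$. At each point $x$ of the resulting graph, some point of $\conv m(x)$ is at distance at least $\rho$ from $m(x)$, whence $x\in M_X(\rho)$. The curve $\tau\mapsto a+\tau v+g(\tau v)$ shows that $v\in C_aM_X(\rho)$, and for $v\neq0$ it is the required arc.

The opposite inclusion goes as in \cite[Corollary 2.6]{Bialozyt}. Let $x_\nu\in M_X(\delta)$ and $(x_\nu-a)/\tau_\nu\to v$ with $\tau_\nu\to0^+$. Choose in each $m(x_\nu)$ two points at distance at least $\delta$. By \eqref{face}, a subsequence of these pairs converges to two distinct points of $F_v(a)$. Hence $a+v\in M_{m(a)}$.
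\end{proof}

\begin{ex}
The sets $M_X(\delta)$ cannot be replaced by $M_X$ in the equality, even at a single point. For most compact sets $X\subset\R^n$, $n\geq2$, in the sense of Baire, $M_X$ is dense \cite{Zamfirescu}. Then $C_aM_X=\R^n$ at every point, whereas $M_{m(a)}$ has measure zero.
\end{ex}

\section{The structure of the medial axis}

For $v=0$, Proposition \ref{sector} already gives a submanifold through each point of $\Sigma^*(f)$. We now show that countably many submanifolds suffice. This needs an argument, as the submanifold through a point need not contain the nearby singular points.

\begin{prop}\label{convexstructure}
For every convex $f\colon\R^n\to\R$ there is a countable family of DC submanifolds contained in $\Sigma^*(f)$ such that each $a\in\Sigma^*(f)$ lies on a member of dimension $n-\kappa(a)$.
\end{prop}

\begin{proof}
Consider the countably many triples $(L,q,\varepsilon)$, where $L\neq\{0\}$ is a coordinate subspace, $q\in L$ has rational coordinates, $\varepsilon>0$ is rational, and the set
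$$A=\{a\in\R^n\mid L\cap\mathbb{B}(q,2\varepsilon)\subset\pi_L(\partial f(a))\}$$
is nonempty. Fix such a triple. The subgradient inequality at any one point of $A$ gives
$$f(y+t)-\langle q,y\rangle\geq2\varepsilon\|y\|-c(t)\qquad(y\in L,\ t\in L^\perp)$$
with a finite $c(t)$. Theorem \ref{selection} therefore provides a DC map $L^\perp\to L$ whose graph $\Gamma$ has the following property:
\begin{equation}\label{graph}
\text{for each $x\in\Gamma$ there is $p\in\partial f(x)$ with $\|\pi_Lp-q\|\leq\varepsilon$.}
\end{equation}

We claim that $A\subset\Gamma$. Take $a\in A$, let $x$ be the point of $\Gamma$ in $a+L$, and let $p$ be as in \eqref{graph}. If $x\neq a$, choose $p'\in\partial f(a)$ with $\pi_Lp'=q+2\varepsilon(x-a)/\|x-a\|$. Then $\langle p-p',x-a\rangle\leq-\varepsilon\|x-a\|<0$, which contradicts monotonicity.

Let $S$ be the interior of $\Gamma\cap\Sigma^*(f)$ relative to $\Gamma$. If nonempty, it is a DC submanifold of dimension $n-\dim L$ contained in $\Sigma^*(f)$. These sets $S$ form our family.

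Now take $a\in\Sigma^*(f)$. Choose a coordinate subspace $L$ of dimension $\kappa(a)$ such that $\pi_L$ maps the affine hull of $\partial f(a)$ bijectively onto $L$. The set $\partial f(a)\setminus D^*f(a)$ is nonempty and open in $\partial f(a)$, so it meets the relative interior of $\partial f(a)$. We can thus find rational $q$ and $\varepsilon$ with
$$L\cap\mathbb{B}(q,2\varepsilon)\subset\pi_L\bigl(\partial f(a)\setminus D^*f(a)\bigr).$$
For this triple, $a\in A\subset\Gamma$. Suppose that $a\notin S$. Then there are points $x_\nu\in\Gamma\setminus\Sigma^*(f)$ tending to $a$. The subgradients at $x_\nu$ given by \eqref{graph} belong to $D^*f(x_\nu)$, and a subsequence converges to some $p\in D^*f(a)$ with $\|\pi_Lp-q\|\leq\varepsilon$. This is impossible, because $\pi_L$ is injective on $\partial f(a)$. Hence $a\in S$.
\end{proof}

We can now state the main result.

\begin{thm}\label{structure}
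The medial axis of any closed set $X\subset\R^n$ is equal to a countable union of DC submanifolds. They can be chosen so that each $a\in M_X$ lies on one of dimension $n-\dim\conv m(a)$.
\end{thm}

\begin{proof}
Apply Proposition \ref{convexstructure} to $f_X$ and use Lemma \ref{asplund}.
\end{proof}

\begin{ex}
The dimension cannot be increased. If $X$ is a round sphere of dimension $k-1$, where $1\leq k\leq n$, then $M_X$ is an affine subspace of dimension $n-k$, and $\dim\conv m(a)=k$ at each of its points. Nor can the regularity be raised to $\mathcal{C}^1$ or to semiconcavity, as is shown for hypersurfaces in \cite[Remark 1.3]{MT}.
\end{ex}

\begin{cor}\label{partition}
The medial axis of any closed set can be partitioned into countably many DC submanifolds.
\end{cor}

\begin{proof}
By Theorem \ref{structure}, $M_X=\bigcup_jD_j$, where each $D_j$ is the graph of a DC map over a closed cube. The set $D_j\setminus\bigcup_{i<j}D_i$ is open in $D_j$. Its part over each relatively open face of the cube is therefore empty or a DC submanifold.
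\end{proof}

The next corollary was proved for $n=2$ in \cite[Theorem 1.4]{MT}.

\begin{cor}
The medial axis of any closed set is the union of its isolated points, of countably many DC arcs, and of countably many DC submanifolds of positive dimension.
\end{cor}

\begin{proof}
By Theorem \ref{structure}, we need only consider the countably many points $a$ with $\dim\conv m(a)=n$. If $M_{m(a)}\neq\{a\}$, then Theorem \ref{cone} gives an arc starting at $a$. Otherwise every proper exposed face of $\conv m(a)$ is a point, so the boundary of this convex body lies on the sphere of radius $d(a)$ about $a$. Then $m(a)$ is the whole sphere, and $a$ is the only point of $M_X$ inside it.
\end{proof}

\section{The dimension of the medial axis}

The Hausdorff and the topological dimension are both monotone and stable under countable unions of compact sets (see \cite{HW} for the latter dimension). Both take the expected value on DC submanifolds and on relative boundaries of compact convex sets. These are the only properties we use.

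\begin{prop}\label{convexdim}
Let $f\colon\R^n\to\R$ be convex and satisfy \eqref{E} on an open set $U$ that meets $\Sigma=\Sigma(f)$. Let $k$ be the minimum of $\kappa$ on $\Sigma\cap U$, and let $b\in\Sigma\cap U$. Then:
\begin{enumerate}
\item $\dim(\Sigma\cap U)=n-k$;
\item if $\kappa(b)=k$, then $D^*f(b)$ is the relative boundary of $\partial f(b)$;
\item in any case, $D^*f(b)$ contains the relative boundary of a compact convex set of dimension at least $k$.
\end{enumerate}
Consequently,
$$\dim(\Sigma\cap U)+\min_{b\in\Sigma\cap U}\dim D^*f(b)=n-1 .$$
\end{prop}

\begin{proof}
(1) By Proposition \ref{convexstructure}, $\Sigma\cap U=\Sigma^*(f)\cap U$ is a countable union of DC submanifolds of dimension at most $n-k$, one of which has dimension $n-k$.

Before proving (2) and (3), we observe that
\begin{equation}\label{gap}
\dim F_v(b)=0\quad\text{or}\quad\dim F_v(b)\geq k\qquad\text{for every }v\in\R^n.
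\end{equation}
Indeed, if $F_v(b)$ is not a point, then by \eqref{E} it is not contained in $D^*f(b)$. Proposition \ref{sector}, with a small $\eta$, gives a subset of $\Sigma\cap U$ of dimension $n-\dim F_v(b)$, and (1) applies.

(2) A relative boundary point of $\partial f(b)$ lies in an exposed face of dimension less than $k$. By \eqref{gap} this face is a point, so the point is extreme. Conversely, extreme points lie on the relative boundary, since $k\geq1$.

(3) Let $C=\partial f(b)$ and let $h$ be the support function of $C$. It is convex and $\partial h(v)=F_v(b)$. Each gradient of $h$ is an exposed point of $C$, and so it belongs to the closed set $D^*f(b)=\ext C$. Hence
$$D^*h(v)\subset F_v(b)\cap\ext C\subset\ext\partial h(v),$$
and $h$ satisfies \eqref{E} on $\R^n$. Also $0\in\Sigma(h)$. Choose $v\in\Sigma(h)$ for which $\dim\partial h(v)$ is smallest. By (2) applied to $h$, the relative boundary of $F_v(b)$ equals $D^*h(v)$, and so it lies in $D^*f(b)$. By \eqref{gap}, $\dim F_v(b)\geq k$.

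Finally, (2) and (3) show that the minimum of $\dim D^*f(b)$ is $k-1$.
\end{proof}

\begin{thm}\label{dimension}
Let $X\subset\R^n$ be any closed set. For every open set $U$ that meets $M_X$,
$$\dim(M_X\cap U)+\min_{b\in M_X\cap U}\dim m(b)=n-1 .$$
Both terms are integers, and they are the same for the Hausdorff and the topological dimension. Formula \eqref{formula} holds at every $a\in\overline{M_X}$.
\end{thm}

\begin{proof}
By Lemma \ref{asplund} and Proposition \ref{convexdim}, the two terms are $n-k$ and $k-1$, where $k$ is the minimum of $\dim\conv m(b)$ on $M_X\cap U$. As $U$ shrinks to $a\in\overline{M_X}$, the integer $k$ increases weakly and is eventually constant. For this final value we have $\dim_aM_X=n-k$ and $a\in\overline{M^{k-1}}$, while $a\notin\overline{M^s}$ for $s<k-1$.
\end{proof}

The generic form of the formula, \cite[Theorem 3.5]{Bialozyt}, also survives, and the generic set of closest points can be identified.

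\begin{cor}
Let $U$ be an open set that meets $M_X$, and let $s=\dim(M_X\cap U)$. Then $M_X\cap U$ has positive $s$-dimensional Hausdorff measure. For almost every $b\in M_X\cap U$ with respect to this measure, $m(b)$ is a round sphere and
$$\dim_bM_X+\dim m(b)=n-1 .$$
In particular, such points are dense in $M_X$.
\end{cor}

\begin{proof}
Let $k=n-s$ be the minimum of $\kappa$ on $M_X\cap U$. By Theorem \ref{structure}, $M_X\cap U$ contains a DC submanifold of dimension $s$, and its points with $\kappa>k$ lie on countably many submanifolds of smaller dimension. If $\kappa(b)=k$, then $\dim_bM_X=n-k$. Moreover, by Proposition \ref{convexdim}(2), the relative boundary of $\conv m(b)$ is $m(b)$, which lies on a sphere. So $\conv m(b)$ is a round $k$-dimensional ball, and $m(b)$ is its boundary.
\end{proof}

\begin{rem}
Condition \eqref{E} cannot be omitted from Proposition \ref{convexdim}, since the singular set of a convex function can be a Cantor set of fractional dimension \cite{Pavlica,MT}. Nor can $M_X$ be replaced by its closure in Theorem \ref{dimension}, since the closure can be all of $\R^n$.
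\end{rem}

\section{The medial axis in a Finsler manifold}

A function $u$ on an open subset of $\R^n$ is \emph{locally semiconcave} if near each point $f=c\|\cdot\|^2-u$ is convex for some constant $c$. Its superdifferential and its set of limiting gradients are
$$D^+u(x)=2cx-\partial f(x),\qquad D^*u(x)=2cx-D^*f(x).$$
On a small ball $f$ is Lipschitz, and so it extends from that ball to a convex function on $\R^n$. Our results on convex functions therefore apply locally to $u$.

\begin{cor}\label{semiconcave}
Let $u$ be locally semiconcave on an open subset of $\R^n$.
\begin{enumerate}
\item The set $\{x\mid D^*u(x)\neq D^+u(x)\}$ is a countable union of DC submanifolds, and each of its points $a$ lies on one of dimension $n-\dim D^+u(a)$.
\item If some boundary point of $D^+u(a)$ in $\R^n$ is not in $D^*u(a)$, then a DC arc of singular points of $u$ starts at $a$.
\end{enumerate}
\end{cor}

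\begin{proof}
For (1), cover the domain by countably many balls and use Proposition \ref{convexstructure}. For (2), the corresponding boundary point of $\partial f(a)$ lies in $F_v(a)$ for some $v\neq0$, and Proposition \ref{sector} applies.
\end{proof}

For $n=2$, part (2) is the main theorem of \cite{Zajicek10}. We do not claim that the particular arcs constructed in \cite{AC,CY} are DC in higher dimensions.

Now let $N$ be a nonempty closed subset of a connected complete smooth Finsler manifold of dimension $n$. As in \cite{MT}, let $d_N$ be the distance from $N$, and let $\Sigma(N)$ be the set of points outside $N$ at which $d_N$ is not differentiable. DC submanifolds are defined through smooth charts. We use two standard facts (see \cite{MT}, and \cite{MM} for the Riemannian case). First, $d_N$ is locally semiconcave outside $N$ in every chart. Second, its differential has dual Finsler norm one wherever it exists. The Legendre transform identifies $D^*d_N(x)$ with the set of final velocities of the unit speed minimal geodesics from $N$ to $x$, so this set takes the place of $m(x)$.

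\begin{thm}\label{finsler}
The set $\Sigma(N)$ is equal to a countable union of DC submanifolds, and each $a\in\Sigma(N)$ lies on one of dimension $n-\dim\conv D^*d_N(a)$. It can also be partitioned into countably many DC submanifolds. For every open set $U$ that meets $\Sigma(N)$,
$$\dim(\Sigma(N)\cap U)+\min_{b\in\Sigma(N)\cap U}\dim D^*d_N(b)=n-1 .$$
\end{thm}

\begin{proof}
By continuity of the dual norm, $D^*d_N(x)$ lies on the boundary of the dual unit ball at $x$. That ball is strictly convex, so every point of $D^*d_N(x)$ is extreme in $D^+d_N(x)=\conv D^*d_N(x)$. Cover the complement of $N$ by countably many coordinate balls, on each of which $c\|\cdot\|^2-d_N$ is the restriction of a convex function on $\R^n$. Each of these convex functions satisfies \eqref{E} on its ball.

The first assertion now follows from Proposition \ref{convexstructure}, and the second from the proof of Corollary \ref{partition}. Proposition \ref{convexdim} gives the formula for the intersection of $U$ with each ball, whenever this intersection meets $\Sigma(N)$. Taking the largest of the first terms, and correspondingly the smallest of the second, we obtain the formula for $U$.
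\end{proof}

This settles \cite[Problem 1.5]{MT} in the generality in which it was posed.

\end{document}
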